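\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Singular solutions through Riesz potentials]{Higher dimensional singularities for the fractional Yamabe problem: a short proof through Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ao, Chan, DelaTorre, Fontelos, Gonz\'alez and Wei on positive solutions of $(-\Delta)^\gamma u=u^p$ that blow up on a prescribed sub-manifold. The proof covers the whole range of exponents at once, and sub-manifolds of class $C^1$. It is carried out on the integral equation, in a scale invariant weighted $L^\infty$ space. First, the radial building block is obtained from Schauder's fixed point theorem, together with two monotonicity properties. Second, these properties yield a Liouville theorem for the linearized operator, and then surjectivity by duality. Third, since the Riesz kernel is positive, the gluing reduces to a pointwise comparison of kernels. No extension problem, Fredholm theory or unique continuation theorem is needed.
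\end{abstract}

\maketitle

\centerline{AMS subject classification: 35J61, 35R11, 45G05}

\section{Introduction}

This paper is concerned with singular solutions of the equation
\begin{equation}\label{equation}
(-\Delta)^\gamma u=u^p,\quad u>0\quad\text{in }\R^n\setminus\Sigma,
\end{equation}
where $\gamma\in(0,1)$, $n\ge2$, $\Sigma$ is a given compact set, and
\[
(-\Delta)^\gamma u(z)=k_{n,\gamma}\,P.V.\int_{\R^n}\frac{u(z)-u(z')}{|z-z'|^{n+2\gamma}}\,dz'
\]
is normalized to have symbol $|\xi|^{2\gamma}$. When $p=\frac{n+2\gamma}{n-2\gamma}$, a solution defines a conformal metric of constant fractional curvature \cite{CG}, and \eqref{equation} is the singular fractional Yamabe problem studied in \cite{GMS}.

For $\gamma=1$, Mazzeo and Pacard \cite{MP} constructed solutions that blow up along a sub-manifold. Their result was extended to $\gamma\in(0,1)$ by Ao, Chan, DelaTorre, Fontelos, Gonz\'alez and Wei \cite{ACDFGW}, who combined bifurcation theory, scattering theory, harmonic analysis on hyperbolic space, unique continuation and the Fredholm theory of edge type operators. Our purpose is to give a short and independent proof of their main theorem, in the following form.

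\begin{theorem}\label{main}
Let $\Sigma_1,\dots,\Sigma_K\subset\R^n$ be pairwise disjoint compact $C^1$ sub-manifolds without boundary, of dimensions $k_i\ge0$ and codimensions $N_i=n-k_i\ge2$. Set $\Sigma=\bigcup_i\Sigma_i$ and $d=\dist(\cdot,\Sigma)$. If
\begin{equation}\label{range}
\frac{N_i}{N_i-2\gamma}<p<\frac{N_i+2\gamma}{N_i-2\gamma},\qquad i=1,\dots,K,
\end{equation}
then \eqref{equation} has a solution $u\in C^\infty(\R^n\setminus\Sigma)$ that blows up exactly at $\Sigma$. More precisely, for some $C>0$,
\[
u\le C\,d^{-\frac{2\gamma}{p-1}}\quad\text{in }\R^n\setminus\Sigma,\qquad u\ge C^{-1}d^{-\frac{2\gamma}{p-1}}\quad\text{near }\Sigma.
\]
The equation also holds in the sense of distributions in all of $\R^n$.
\end{theorem}

In \cite{ACDFGW} the $\Sigma_i$ are smooth. Isolated singularities are the case $k_i=0$, and for the conformal exponent the theorem gives:

\begin{corollary}
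If $0<k_i<\frac{n-2\gamma}{2}$ for all $i$, then \eqref{equation} with $p=\frac{n+2\gamma}{n-2\gamma}$ has a solution that blows up exactly at $\Sigma$.
\end{corollary}

We now explain the argument. From \cite{MP,ACDFGW} we keep the general plan: a fast decaying radial solution $U$ is concentrated along $\Sigma$, and surjectivity of the linearization is deduced from injectivity at the dual weight. We carry out this plan for the integral equation $u=I(|u|^p)$, where $I=(-\Delta)^{-\gamma}$ is the Riesz potential, in the space of functions bounded by a multiple of $d^{-2\gamma/(p-1)}$. Then positivity is automatic, and the nonlinearity is uniformly $C^1$. The error of the approximate solution only has to tend to zero, at no particular rate.

In Section \ref{sec:profile} we find $U$ as a fixed point, by truncating the nonlinearity at the level that gives it mass one. A single energy inequality shows that the truncation is inactive and determines the blow-up rate. By construction, both $U$ and its Kelvin transform are radially non-increasing. The approximate solution is built in Section \ref{sec:approx}, where $\Sigma$ is flattened by shears that change the Riesz kernel by a factor close to one.

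The linear theory occupies Sections \ref{sec:hardy}--\ref{sec:surj}. At our dual weight there is no difference between stable and unstable exponents. The two monotonicity properties of $U$ provide two supersolutions, which force any element of the kernel to be radial in the normal variables. Radial elements vanish at the singularity, and they are ruled out at every tangential frequency by one integration by parts. The resulting \emph{a priori} estimate is transferred from $L^\infty$ to $L^1$, and this is surjectivity in dual form. Section \ref{sec:end} completes the proof. The Appendix states the standard facts that we use, labeled (A1)--(A6). No result of \cite{ACDFGW} is assumed.

We close with some remarks on earlier work and on the origin of the ideas. The stable range of exponents was treated in \cite{ACGW}, and isolated singularities at the critical exponent in \cite{ADGW}. The existence of a fast decaying solution in the full range is due to \cite{ACDFGW}. The use of the Green's function of the Hardy operator to improve decay, and of $U'$ to control non-radial modes, is also found there; see further \cite{survey}, which contains a detailed proof of non-degeneracy. The exact blow-up rate at an isolated singularity was obtained by Yang and Zou \cite{YZ} through the extension problem. Chan and DelaTorre \cite{CD1,CD2} simplified the gluing at the endpoint $p=\frac{N}{N-2\gamma}$, for $\gamma=1$ and $\gamma=\frac12$, by using barriers in weighted $L^\infty$ spaces, and \cite{CD2} uses the integral equation in Emden--Fowler variables. Our integration by parts for radial solutions is a version of the monotonicity argument of Frank, Lenzmann and Silvestre \cite{FLS}, which goes back to Cabr\'e and Sire \cite{CS}, with resolvents in place of the extension. The reflected kernel is that of the moving plane method in integral form \cite{CLO}. The reduction to one frequency follows an idea of Beurling \cite{Beurling}. The passage from $L^\infty$ to $L^1$ is in the spirit of the known results on lower bounds for matrices with off-diagonal decay, see \cite{Tessera}, and the final iteration is that of Graves \cite{Graves}.

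\section{The fast decaying solution}\label{sec:profile}

Fix a codimension $N\ge2$ for which \eqref{range} holds, and let $k=n-N$. We write $z=(x,y)\in\R^N\times\R^k$ and $r=|x|=e^{-t}$. A radial function will be regarded as a function of $x$, $r$ or $t$, and $\star$ denotes convolution in $t$. Set
\[
m=\tfrac{N-2\gamma}{2},\qquad\alpha=\tfrac{2\gamma}{p-1},\qquad\beta=2m-\alpha.
\]
Then
\begin{equation}\label{exponents}
0<\beta<m<\alpha<2m,\qquad N<2mp<N+2\gamma,\qquad \alpha p=\alpha+2\gamma=N-\beta.
\end{equation}
The letter $I$ stands for the Riesz potential both in $\R^n$, with kernel $c_n|z|^{2\gamma-n}$, and in $\R^N$, with kernel $c_N|x|^{-2m}$. The two agree on functions independent of $y$, by (A1). Riesz's composition formula \cite[Chapter I]{Landkof} reads
\begin{equation}\label{powers}
I(r^{-s-2\gamma})=\frac{r^{-s}}{\Lambda(s)}\quad(0<\Real s<2m),\qquad
\Lambda(s)=2^{2\gamma}\frac{\Gamma(\frac s2+\gamma)\,\Gamma(\frac{N-s}2)}{\Gamma(\frac s2)\,\Gamma(\frac{N-s}2-\gamma)}.
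\end{equation}
By scale invariance, there is a kernel $\mathcal K\ge0$ on $\R$ such that, for radial $g$,
\begin{equation}\label{kernel}
I(r^{-2\gamma}g)=\mathcal K\star g,\qquad\int_\R\mathcal K(t)e^{-st}\,dt=\frac1{\Lambda(s)}\quad(0<\Real s<2m).
\end{equation}
Let $A=\Lambda(\alpha)=\Lambda(\beta)>0$. The goal of this section is:

\begin{proposition}\label{profile}
There exists a positive radial solution of $U=I(U^p)$ in $\R^N\setminus\{0\}$ such that
\begin{itemize}
\item[\emph{i.}] $U$ is non-increasing in $r$, while $r^{2m}U$ is non-decreasing and bounded;
\item[\emph{ii.}] $r^\alpha U\to A^{\frac1{p-1}}$ as $r\to0$.
\end{itemize}
\end{proposition}

Observe that any function with the two monotonicity properties in \emph{i.}\ is locally Lipschitz in $r>0$, with
\begin{equation}\label{loglip}
0\le-rU'\le2mU.
\end{equation}

\subsection{The symbol}

\begin{lemma}\label{symbol}
If $\Imag s\ne0$ and $\Real s\ne m$, then $\Imag\Lambda(s)$ is non-zero and has the sign of $(m-\Real s)\Imag s$. If $s\in(-2\gamma,\beta]$ is real, then $\Lambda(s)\le A$.
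\end{lemma}

\begin{proof}
Put $w=(s-m)^2$, $a_j=(m+2j)^2$ and $b_j=(m+2\gamma+2j)^2$, so that $a_j<b_j<a_{j+1}$. The product formula $\Gamma(c+\zeta)\Gamma(c-\zeta)=\Gamma(c)^2\prod_{j\ge0}\big(1-\frac{\zeta^2}{(c+j)^2}\big)^{-1}$ gives
\[
\Lambda(s)=\Lambda(m)\prod_{j\ge0}\frac{1-w/a_j}{1-w/b_j},\qquad\Lambda(m)>0.
\]
If $\Imag w>0$, the argument of the $j$-th factor is minus the angle under which $[a_j,b_j]$ is seen from $w$. These intervals are disjoint and lie in $(0,\infty)$, so the sum of the angles is in $(0,\pi)$, and $\Imag\Lambda(s)<0$. The case $\Imag w<0$ follows by conjugation.

For $0\le w\le a_0$ all factors are non-negative and decreasing in $w$, whence $\Lambda(s)\le\Lambda(\beta)$ for $0\le s\le\beta$. For $-2\gamma<s<0$ we have $a_0<w<b_0$, and exactly one factor is negative.
\end{proof}

\subsection{Proof of Proposition \ref{profile}}\

\textbf{Step 1:} (A truncated problem) Let $E$ be the set of functions $U\ge0$ on $(0,\infty)$ such that $U$ is non-increasing, $r^{2m}U$ is non-decreasing and $r^{2m}U\le c_N$. It is convex and, by \eqref{loglip}, compact for locally uniform convergence. Since $2mp>N$, the function $r^{-2mp}$ is integrable at infinity. Hence $M\mapsto\int_{\R^N}\min\{U^p,M\}$ is finite and continuous on $[0,\infty)$, and it grows from $0$ to $\int U^p$. It follows that for each $U\in E$ there is exactly one probability measure on $\R^N$ of the form
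\begin{equation}\label{measure}
\mu_U=f\,dx+a\,\delta_0,\qquad f=\min\{U^p,M\},\quad M\in(0,\infty],\quad a\ge0,\quad a=0\text{ if }M<\infty.
\end{equation}

We claim that $I\mu_U\in E$. Since $f$ is non-increasing, so is $If$, by (A3). Since $2mp<N+2\gamma$, the function $r^{N+2\gamma}f$ is non-decreasing. In terms of the Kelvin transform (A2), this says that $r^{-4\gamma}f^*$ is non-increasing. Therefore $(If)^*=I(r^{-4\gamma}f^*)$ is non-increasing and bounded by its value at the origin, which is $c_N\int f$. In other words, $r^{2m}If$ is non-decreasing and at most $c_N(1-a)$. Adding $a\,I\delta_0=ac_Nr^{-2m}$ proves the claim.

The map $U\mapsto I\mu_U$ is continuous. Indeed, let $U_j\to U$ in $E$, and pass to any subsequence along which $M_j\to M\in[0,\infty]$. Then $f_j\to f=\min\{U^p,M\}$, with dominated convergence outside every ball around the origin, and in all of $\R^N$ if $M<\infty$. So $\mu_{U_j}$ converges weakly to a probability measure of the form \eqref{measure}, which must be $\mu_U$, and $I\mu_{U_j}\to I\mu_U$ pointwise in $r>0$. In $E$, pointwise convergence is locally uniform.

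The Schauder--Tychonoff theorem gives $U\in E$ with $U=I\mu_U>0$. If $a>0$, then $f=U^p\ge(ac_N)^pr^{-2mp}$ is not integrable at the origin. Thus $a=0$ and $U=If$. Moreover, $r^\alpha U$ is bounded. For $M<\infty$ this holds because $U$ is bounded and $U\le c_Nr^{-2m}$. For $M=\infty$, integrating only over $|x'|<r$ gives $U(r)\ge c\,r^{2\gamma}U(r)^p$.

\medskip

\textbf{Step 2:} (An energy inequality) Consider $v=r^\alpha U$ and $g=r^{\alpha p}f$ as functions of $t$. By \eqref{kernel},
\[
v=\mathcal K_\alpha\star g,\qquad g=\min\{v^p,Me^{-\alpha pt}\},\qquad\text{where }\mathcal K_\alpha=e^{-\alpha t}\mathcal K.
\]
The function $g$ is positive and bounded, it decays exponentially as $t\to-\infty$, and $|g'|\le Cg$ by \eqref{loglip}. We have $v\ge g^{1/p}$, and $g'<0$ wherever this inequality is strict. Hence
\begin{equation}\label{exact}
\int_{-\infty}^Rg'v\,dt\le\int_{-\infty}^Rg'g^{1/p}\,dt\le Cg(R)\qquad\text{for all }R.
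\end{equation}
Let $g_R=\chi(\cdot-R)g$, where $\chi$ is a smooth cut-off with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set $Q(R)=\int_\R g_R'\,(\mathcal K_\alpha\star g_R)\,dt$. Then
\[
Q(R)=\int_{-\infty}^Rg'v-\int_{-\infty}^Rg'\,\mathcal K_\alpha\star(g-g_R)+\int_R^{R+1}g_R'\,\mathcal K_\alpha\star g_R,
\]
and so, by \eqref{exact},
\begin{equation}\label{upper}
Q(R)\le Cg(R)+C\int_0^\infty g(R-t)\,\omega(t)\,dt,\qquad\omega(t)=\int_{-\infty}^{-t}\mathcal K_\alpha.
\end{equation}
Here $\omega$ decays exponentially, by \eqref{kernel}. On the other hand, Plancherel's theorem gives
\[
Q(R)=\frac1{2\pi}\int_\R\xi\,\Imag\frac1{\Lambda(\alpha+i\xi)}\,|\widehat{g_R}(\xi)|^2\,d\xi.
\]
Since $\alpha>m$, Lemma \ref{symbol} shows that the weight in this integral is positive for $\xi\ne0$. Thus $\|\varphi\star g_R\|_{L^2}^2\le C_\varphi Q(R)$ whenever $\widehat\varphi\in C_c^\infty(\R\setminus\{0\})$. By Fatou's lemma and \eqref{upper},
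\begin{equation}\label{energy}
\|\varphi\star g\|_{L^2(\R)}^2\le C_\varphi\liminf_{R\to\infty}Q(R)<\infty.
\end{equation}

\medskip

\textbf{Step 3:} (The limit at the origin) Suppose that $g(R_j)\to0$ for some $R_j\to\infty$. As $|g'|\le Cg$, also $g(R_j-t)\to0$ for every $t$, so the right hand side of \eqref{upper} tends to zero along $R_j$. Then $\varphi\star g=0$ for all $\varphi$ as above, and $g$ is constant by (A5). This is absurd, since $g>0$ and $g(-\infty)=0$. Therefore $\liminf_{t\to\infty}g>0$, which forces $M=\infty$. In particular $U=I(U^p)$ and $g=v^p$.

By \eqref{energy}, the Lipschitz function $\varphi\star g$ tends to zero as $t\to\infty$. So, by (A5) again, every locally uniform limit of translates $g(\cdot+R_j)$ with $R_j\to\infty$ is a positive constant $c^p$. Passing to the limit in $v=\mathcal K_\alpha\star g$ gives $c=c^p/A$. Since the translates of $g$ are relatively compact, \emph{ii.}\ follows. \qed

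\subsection{The model operators}

For $\ve\in(0,\infty)$ let $U_\ve(r)=\ve^{-\alpha}U(r/\ve)$, and set $U_0=0$, $U_\infty=A^{1/(p-1)}r^{-\alpha}$. All these functions solve $U_\ve=I(U_\ve^p)$ and satisfy \eqref{loglip}. By Proposition \ref{profile}, $U_\ve(r)$ is continuous in $\ve\in[0,\infty]$, and
\begin{equation}\label{small}
r^\alpha U_\ve\le C\min\{1,(\ve/r)^\beta\}.
\end{equation}
On $\R^n=\R^N\times\R^k$ we define
\[
V_\ve=pU_\ve^{p-1},\qquad T_\ve\psi=I(V_\ve\psi).
\]
For $b\in\R$, let $X_b$ be the space of complex valued functions, on $\R^n$ or $\R^N$ according to the context, with finite norm $\|\psi\|_b=\|r^b\psi\|_{L^\infty}$. Since $V_\ve\le Cr^{-2\gamma}$, formula \eqref{powers} shows that $T_\ve$ is bounded on $X_b$ for $0<b<2m$, uniformly in $\ve$. It commutes with translations in $y$, and the substitution $\psi\mapsto\psi(\rho\,\cdot)$ conjugates $T_\ve$ to $T_{\ve/\rho}$.

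\section{The approximate solution}\label{sec:approx}

\subsection{The function space}

Let $\Sigma$ be as in Theorem \ref{main}. The exponent $\alpha$ is the same for all components. We write $\beta_i$, $A_i$, $U^i_\ve$, $T^i_\ve$ for the objects of Section \ref{sec:profile} in codimension $N_i$. Let $X$ be the Banach space of real functions on $\R^n$ with finite norm
\[
\|u\|=\|d^\alpha u\|_{L^\infty}.
\]

\begin{lemma}\label{potential}
If $0<s<2\gamma+\min_i\beta_i$, then
\[
\int_{\R^n}|z-z'|^{s-n}d(z')^{-\alpha-s}\,dz'\le Cd(z)^{-\alpha}.
\]
The same holds for $\Sigma=\{0\}\times\R^{k_i}$.
\end{lemma}

\begin{proof}
For every ball $B$ of radius $R$ we have $\int_Bd^{-\alpha-s}\le CR^{n-\alpha-s}$. Indeed, this is trivial if $d\ge R$ on $B$, and otherwise we may enlarge $B$ and assume that it is centered on $\Sigma$. The flat case is then immediate, as $\alpha+s<N_i$. For compact $\Sigma$ and small $R$ it follows by a bi-Lipschitz flattening, and for the remaining $R$ from local integrability and $d\sim|z|$ at infinity.

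Now the region $|z-z'|<d(z)/2$ contributes at most $Cd(z)^{-\alpha}$ to the integral, and the annulus $R/2\le|z-z'|<R$ at most $CR^{-\alpha}$. Sum over $R=2^jd(z)$, $j\ge0$.
\end{proof}

For $\ve\in(0,1)$ the approximate solution and the linearization of $I(u^p)$ around it are
\[
\bar u_\ve(z)=U^i_\ve(d(z)),\qquad\mathcal T_\ve\phi=I(p\bar u_\ve^{p-1}\phi),
\]
where $i$ is the least index with $d(z)=\dist(z,\Sigma_i)$. Fix $\sigma\in(0,1)$ smaller than all $\beta_i$ and all $(p-1)\beta_i$. By \eqref{small},
\begin{equation}\label{small2}
d^\alpha\bar u_\ve+d^{2\gamma}\bar u_\ve^{p-1}\le C\min\{1,(\ve/d)^\sigma\}.
\end{equation}
Lemma \ref{potential} with $s=2\gamma$ shows that $\mathcal T_\ve$ is uniformly bounded on $X$. If $\chi$ is bounded and Lipschitz, then $|\chi(z)-\chi(z')|\le C_\chi|z-z'|^\sigma$, and the same lemma with $s=2\gamma+\sigma$ gives
\begin{equation}\label{commutator}
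\|\mathcal T_\ve(\chi\phi)-\chi\mathcal T_\ve\phi\|\le C_\chi\ve^\sigma\|\phi\|,\qquad
\|T^i_\ve(\chi\phi)-\chi T^i_\ve\phi\|_\alpha\le C_\chi\ve^\sigma\|\phi\|_\alpha.
\end{equation}

\subsection{Comparison with the model}\label{sub:charts}

Let $\delta\in(0,\frac12)$. In this subsection $C$ is independent of $\delta$ and $\ve$, and $C_\delta$ is independent of $\ve$. Since $\Sigma$ is compact and $C^1$, there is $\rho>0$ such that for every $q\in\Sigma_i$ the ball $B(q,6\rho)$ meets no other component, and in this ball $\Sigma$ coincides with the graph $\{x=F(y)\}$ of a $\delta$-Lipschitz map $F:\R^{k_i}\to\R^{N_i}$, in suitable orthonormal coordinates.

Take a maximal $\rho$-separated set $\{q_j\}_{j\ge1}$ in $\Sigma$. The finitely many balls $B_j=B(q_j,3\rho)$ have overlap bounded in terms of $n$, and the balls $B(q_j,2\rho)$ cover $\{d<\rho\}$. Choose Lipschitz functions $\chi_j\ge0$ with
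\[
\sum_{j\ge0}\chi_j^2=1,\qquad\chi_0=0\text{ on }\{d<\rho\},\qquad\operatorname{supp}\chi_j\subset B_j\text{ for }j\ge1.
\]

Let $q_j\in\Sigma_i$, with graph function $F_j$. The shear $\Phi_j(x,y)=(x-F_j(y),y)$ is a volume preserving bijection of $\R^n$, and it changes distances by a factor in $[1-\delta,1+\delta]$. We pull back the model by setting
\[
r_j=|x-F_j(y)|,\quad u_j=U^i_\ve(r_j),\quad S_j\phi=\big(T^i_\ve(\phi\circ\Phi_j^{-1})\big)\circ\Phi_j,\quad\|\phi\|_{(j)}=\|r_j^\alpha\phi\|_{L^\infty}.
\]
For $j=0$ we put $u_0=0$, $S_0=0$ and $\|\cdot\|_{(0)}=\|\cdot\|$. Then $S_ju_j=pu_j$ and $\|u_j\|_{(j)}\le C$ for all $j$. In $B_j$ the function $d$ is the distance to the graph of $F_j$. Together with \eqref{loglip}, this gives
\begin{equation}\label{close}
d\le r_j\le(1+\delta)d,\qquad|u_j-\bar u_\ve|\le C\delta\,\bar u_\ve\qquad\text{in }B_j.
\end{equation}

\begin{lemma}\label{comparison}
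For any real functions $\phi_j$, $j\ge0$,
\[
\Big\|\mathcal T_\ve\Big(\sum_j\chi_j^2\phi_j\Big)-\sum_j\chi_j^2S_j\phi_j\Big\|\le(C\delta+C_\delta\ve^\sigma)\max_j\|\phi_j\|_{(j)}.
\]
\end{lemma}

\begin{proof}
By \eqref{small2}, $\|\mathcal T_\ve(\chi_0^2\phi_0)\|\le C_\delta\ve^\sigma\|\phi_0\|$. For $j\ge1$ we write, with commutators,
\[
\mathcal T_\ve(\chi_j^2\phi_j)-\chi_j^2S_j\phi_j=[\mathcal T_\ve,\chi_j](\chi_j\phi_j)+\chi_j[S_j,\chi_j]\phi_j+\chi_j(\mathcal T_\ve-S_j)(\chi_j\phi_j).
\]
By \eqref{commutator} and \eqref{close}, the first two terms have norm at most $C_\delta\ve^\sigma\|\phi_j\|_{(j)}$. The kernels of $\mathcal T_\ve$ and $S_j$ are
\[
pc_n|z-z'|^{2\gamma-n}\bar u_\ve(z')^{p-1}\quad\text{and}\quad pc_n|\Phi_j(z)-\Phi_j(z')|^{2\gamma-n}u_j(z')^{p-1},
\]
and their ratio is $1+O(\delta)$ on $B_j\times B_j$. So the third term is bounded pointwise by
\[
C\delta\chi_j\mathcal T_\ve(\chi_j|\phi_j|)\le C\delta\chi_jd^{-\alpha}\|\phi_j\|_{(j)}.
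\]
Now sum over $j$, using $\sum_j\chi_j\le C$.
\end{proof}

\begin{lemma}\label{error}
$\|\bar u_\ve-I(\bar u_\ve^p)\|\to0$ as $\ve\to0$.
\end{lemma}

\begin{proof}
Let $\tilde u=\sum_j\chi_j^2u_j$. By \eqref{small2} and \eqref{close}, $\|\bar u_\ve-\tilde u\|\le C\delta+C_\delta\ve^\sigma$. Lemma \ref{comparison} gives the same bound for $\|\mathcal T_\ve\tilde u-p\tilde u\|$, and hence for $\|\mathcal T_\ve\bar u_\ve-p\bar u_\ve\|$. Since $\mathcal T_\ve\bar u_\ve=pI(\bar u_\ve^p)$, it remains to let $\ve\to0$ and then $\delta\to0$.
\end{proof}

\section{Hardy type operators}\label{sec:hardy}

We return to a fixed codimension $N$. For $\ve>0$ the potential $V_\ve$ behaves at the origin like $\kappa r^{-2\gamma}$, where $\kappa=pA$. At tangential frequency $\eta\in\R^k$, the operator $I$ becomes convolution in $\R^N$ with the kernel $G_\eta$ of (A1). We show that radial solutions of the resulting equation vanish at the origin.

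\begin{proposition}\label{decay}
Let $\ve\in(0,\infty]$ and $\eta\in\R^k$. If $\psi\in X_\beta$ is a radial solution of $\psi=G_\eta*(V_\ve\psi)$ in $\R^N$, then $\psi\in X_b$ for every $b\in(-2\gamma,\beta]$.
\end{proposition}

We begin with the Green's function for the exact Hardy potential.

\begin{lemma}\label{green}
There is a function $\mathcal G$ on $\R$, with $e^{-bt}\mathcal G\in L^1$ for all $b\in(-2\gamma,\beta]$, such that the following holds. If $\psi,g\in X_\beta$ are radial and $\psi=\mathcal K\star(\kappa\psi+g)$, then $\psi=\mathcal G\star g$.
\end{lemma}

\begin{proof}
Since $\kappa>A$ and $\beta<m$, Lemma \ref{symbol} shows that $1/(\Lambda-\kappa)$ is holomorphic in a neighborhood of the strip $-2\gamma<\Real s\le\beta$. By Stirling's formula, $|\Lambda(s)|\sim|\Imag s|^{2\gamma}$ and $\Lambda'/\Lambda=O(|\Imag s|^{-1})$ as $|\Imag s|\to\infty$ in this strip. So, by (A5), $1/(\Lambda(b+i\xi)-\kappa)$ is the Fourier transform of an integrable function, which we write as $e^{-bt}\mathcal G$. Pairing with a test function and shifting the line of integration shows that $\mathcal G$ does not depend on $b$. In the convolution algebra of measures that are finite with respect to the weight $e^{-\beta t}$ we have
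\[
(\delta_0+\kappa\mathcal G)\star(\delta_0-\kappa\mathcal K)=\delta_0,\qquad(\delta_0+\kappa\mathcal G)\star\mathcal K=\mathcal G,
\]
as one checks on the transforms. This algebra acts on the radial functions in $X_\beta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $D_\eta$ be the kernel of $(-\Delta+|\eta|^2)^\gamma-(-\Delta)^\gamma$, see (A1). We first note that
\[
\psi=I(V_\ve\psi-D_\eta*\psi).
\]
For $\eta=0$ this is the hypothesis. For $\eta\ne0$ it follows from $G_\eta=G_0-G_0*D_\eta*G_\eta$. All integrals converge absolutely, because $V_\ve\psi\in X_{\beta+2\gamma}$ and, by (A3), convolution with $G_\eta$ or $D_\eta$ preserves this space. Lemma \ref{green} now gives
\begin{equation}\label{representation}
\psi=\mathcal G\star g,\qquad g=(r^{2\gamma}V_\ve-\kappa)\psi-r^{2\gamma}D_\eta*\psi\in X_\beta.
\end{equation}

Assume that $\psi\in X_b$ for some $b\in(0,\beta]$, and let $b'=b-2\gamma$. For $\lambda>0$ put $w_\lambda=e^{b't}+\lambda e^{bt}$ and $M_\lambda=\sup|\psi|/w_\lambda<\infty$. We have $|\mathcal G|\star w_\lambda\le C_0w_\lambda$, with $C_0$ independent of $\lambda$. Choose $t_0$ such that $|r^{2\gamma}V_\ve-\kappa|\le\frac1{2C_0}$ for $t\ge t_0$. For $t\le t_0$ we have $|\psi|\le Ce^{b't}$, and (A3) gives $r^{2\gamma}D_\eta*\psi\in X_{b'}$. Hence
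\[
|g|\le\frac{M_\lambda}{2C_0}w_\lambda+Ce^{b't},
\]
with $C$ independent of $\lambda$. By \eqref{representation}, $M_\lambda\le\frac12M_\lambda+CC_0$. Letting $\lambda\to0$ we find that $\psi\in X_{b'}$. So $\psi$ belongs to all the spaces with index in $[b-2\gamma,b]$, and repeating the argument proves the proposition.
\end{proof}

\section{Linear theory - injectivity}\label{sec:inj}

In this section we prove a Liouville theorem for the model operators on $\R^n$.

\begin{proposition}\label{liouville}
Let $\ve\in[0,\infty]$. If $\psi\in X_\beta$ and $\psi=T_\ve\psi$, then $\psi=0$.
\end{proposition}

\subsection{A rescaling lemma}

The map $z\mapsto|z-\cdot|^{2\gamma-n}r^{-\beta-2\gamma}$ is continuous from $\{r>0\}$ to $L^1(\R^n)$. Thus the functions $T_\ve\psi$, with $\|\psi\|_\beta\le1$ and $\ve\in[0,\infty]$, are equicontinuous on compact subsets of $\{r>0\}$.

\begin{lemma}\label{rescaling}
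Let $\ve\in(0,\infty]$, $\|\psi_j\|_\beta=1$ and $\|\psi_j-T_\ve\psi_j\|_\beta\to0$. Then there are $\rho_j>0$ and $y_j\in\R^k$ such that a subsequence of
\[
\tilde\psi_j(x,y)=\rho_j^\beta\psi_j(\rho_jx,y_j+\rho_jy)
\]
converges in $L^\infty_{loc}(\{r>0\})$ to a non-zero $\tilde\psi\in X_\beta$, and $\tilde\psi=T_{\tilde\ve}\tilde\psi$ for some $\tilde\ve\in(0,\infty]$.
\end{lemma}

\begin{proof}
For large $j$ choose a point $(x_j,y_j)$ where $r^\beta|T_\ve\psi_j|\ge\frac12$, and let $\rho_j=|x_j|$, $\ve_j=\ve/\rho_j$. Along a subsequence, $\ve_j\to\tilde\ve\in[0,\infty]$ and $T_{\ve_j}\tilde\psi_j$ converges locally uniformly in $\{r>0\}$. The limit $\tilde\psi$ is non-zero, since $|T_{\ve_j}\tilde\psi_j|\ge\frac12$ at $(x_j/\rho_j,0)$. It is also the limit of $\tilde\psi_j$, so $\tilde\psi=T_{\tilde\ve}\tilde\psi$ by dominated convergence. In particular $\tilde\ve\ne0$.
\end{proof}

\subsection{Proof of Proposition \ref{liouville}}

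We may assume that $\ve>0$. In Steps 1 and 2 we write $U$, $V$ for $U_\ve$, $V_\ve$.

\medskip

\textbf{Step 1:} (Every solution is radial in $x$) Fix a unit vector $e\in\R^N$. Let $H=\{x\cdot e>0\}$, and let $\bar x$ be the reflection of $x$ across $\partial H$. On functions that are odd under this reflection, $I$ acts as the operator
\[
Jf(x)=c_N\int_H\big(|x-x'|^{-2m}-|\bar x-x'|^{-2m}\big)f(x')\,dx',\qquad x\in H,
\]
whose kernel is positive and symmetric. The analogous kernel on $H\times\R^k$ is positive too, and its integral in $y'$ is the kernel of $J$. Therefore $W(x)=\sup_y|\psi(x,y)-\psi(\bar x,y)|$ satisfies
\begin{equation}\label{sub}
W\le J(VW),\qquad W\le Cr^{-\beta}\qquad\text{in }H.
\end{equation}

Let us construct a strict supersolution. If $f\ge0$ is radial and non-increasing, then $f(\cdot-\lambda e)-f(\cdot+\lambda e)$ is odd, and it is non-negative in $H$ for $\lambda>0$. Apply $I$, divide by $2\lambda$ and use Fatou's lemma. When $f$ and $If$ are locally Lipschitz away from the origin, we obtain
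\begin{equation}\label{fatou}
-\partial_e(If)\ge J(-\partial_ef)\qquad\text{a.e. in }H.
\end{equation}
With $f=U^p$ this shows that $\tau_1=-\partial_eU\ge0$ satisfies $\tau_1\ge J(V\tau_1)$. As $U$ is not constant, $\tau_1>0$ a.e.\ in $H$.

The Kelvin transform $U^*$ is also non-increasing and satisfies \eqref{loglip}. By (A2) it solves $U^*=I(r^{-\theta}(U^*)^p)$, where $\theta=N+2\gamma-2mp>0$. The factor $r^{-\theta}$ is strictly decreasing, and $pr^{-\theta}(U^*)^{p-1}=r^{-4\gamma}V(1/r)$. So \eqref{fatou} gives
\[
-\partial_eU^*>J\big(r^{-4\gamma}V(1/r)(-\partial_eU^*)\big)\qquad\text{a.e. in }H.
\]
The inversion preserves $H$ and commutes with the reflection, so (A2) holds for $J$ as well. Hence $\tau_2=(-\partial_eU^*)^*$ satisfies $\tau_2>J(V\tau_2)$. By \eqref{loglip}, $\tau_1\le2mU/r$ and $\tau_2\le2mrU$.

Let $\tau=\min\{\tau_1,c\tau_2\}$, with $c>0$ so small that $\tau<\tau_1$ on a set of positive measure. Then $J(V\tau)<\tau_1$ and $J(V\tau)<c\tau_2$, that is, $J(V\tau)<\tau$ a.e.\ in $H$. Since $2\gamma+\alpha+\beta=N$,
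\[
\int_HVW\tau\,dx\le C\int_Hr^{-N}\min\{r,r^{-1}\}\,dx<\infty.
\]
By \eqref{sub} and the symmetry of $J$,
\[
\int_HVW\tau\le\int_HV\tau\,J(VW)=\int_HVW\,J(V\tau),
\]
which forces $W=0$ a.e. Since $\psi$ is continuous in $\{r>0\}$ and $e$ is arbitrary, $\psi$ is radial in $x$.

\medskip

\textbf{Step 2:} (One tangential frequency) Suppose that $\psi=\phi(x)e^{i\eta\cdot y}$. By Step 1 and (A1), $\phi$ is radial and $\phi=G_\eta*f$, where $f=V\phi$. Since $G_\eta$ is real, we may take $\phi$ real. Proposition \ref{decay} gives $|\phi|\le C_br^{-b}$ for $-2\gamma<b\le\beta$.

For these $b$ the function $r^{-b}(1+|z|)^{-n-2\gamma}$ is integrable in $\R^n$. Moreover $(-\Delta)^\gamma\psi=V\psi$, and $V+r|V'|\le Cr^{-2\gamma}$ by \eqref{loglip}. So finitely many applications of (A4) bound the functions $\rho^b\psi(\rho\,\cdot)$ in $C^1$ near $\{r=1,\ y=0\}$, uniformly in $\rho>0$. This means that
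\begin{equation}\label{gradient}
|\phi|+r|\phi'|\le C_br^{-b},\qquad|f|+r|f'|\le C_br^{-b-2\gamma}\qquad(-2\gamma<b\le\beta).
\end{equation}
We now compute $\int_0^\infty f\phi'\,dr$ in two ways. By \eqref{gradient} this integral converges, and $V\phi^2\to0$ at both ends. As $V$ is non-increasing,
\begin{equation}\label{sign}
\int_0^\infty f\phi'\,dr=-\frac12\int_0^\infty V'\phi^2\,dr\ge0.
\end{equation}

On the other hand, (A1) gives $\phi=\int w_\lambda\,d\pi_\eta(\lambda)$, where $w_\lambda=(-\Delta+\lambda)^{-1}f$ and $\pi_\eta$ is a positive measure on $(0,\infty)$. By \eqref{gradient}, $f\in L^q(\R^N)$ for all large finite $q$. Thus $w_\lambda\in W^{2,q}(\R^N)$ is radial and $C^1$, with $w_\lambda'(0)=0$, and $w_\lambda,w_\lambda'\to0$ at infinity. Multiplying $f=-w_\lambda''-\frac{N-1}rw_\lambda'+\lambda w_\lambda$ by $w_\lambda'$ we get
\begin{equation}\label{resolvent}
\int_0^\infty fw_\lambda'\,dr=-(N-1)\int_0^\infty\frac{(w_\lambda')^2}r\,dr-\frac\lambda2w_\lambda(0)^2.
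\end{equation}
If $f\ne0$, this is negative for every $\lambda$. To integrate in $\lambda$, note that \eqref{gradient} with $b=-\gamma$ gives $f\in W^{1,1}_{loc}(\R^N)$ and $|\nabla f|\le Cr^{-1-\gamma}$. The resolvents have positive kernels and $0<1-\gamma<2m$, so
\[
\int|w_\lambda'|\,d\pi_\eta(\lambda)\le G_\eta*|\nabla f|\le I|\nabla f|\le Cr^{\gamma-1}.
\]
Also $\int_0^\infty|f|r^{\gamma-1}dr<\infty$, by \eqref{gradient}. Thus Fubini's theorem applies, and \eqref{resolvent} yields $\int_0^\infty f\phi'\,dr<0$ unless $f=0$. In view of \eqref{sign}, $\psi=0$.

\medskip

\textbf{Step 3:} (The general case) Suppose that $\psi\ne0$. By Step 2 with $\eta=0$, the bounded function $\psi(x,\cdot)$ is non-constant for some $x$. By (A5), the support of its Fourier transform contains a point $\eta\ne0$. Choose Schwartz functions $a_j$ on $\R^k$ such that $\widehat{a_j}$ is supported in $B(\eta,1/j)$ and $\widehat{a_j}(\eta)\ne0$. The convolutions in $y$, $\psi_j=\psi*_ya_j$, are non-zero solutions of $\psi_j=T_\ve\psi_j$ in $X_\beta$. Normalize them and apply Lemma \ref{rescaling}.

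The Fourier transform of $\tilde\psi_j(x,\cdot)$ is supported in $B(\rho_j\eta,\rho_j/j)$, and $\tilde\psi_j(x,\cdot)\to\tilde\psi(x,\cdot)$ as tempered distributions. If $\rho_j\to\infty$ along a subsequence, these balls leave every compact set and $\tilde\psi=0$, which is false. So we may assume that $\rho_j\to\rho\in[0,\infty)$. Then the Fourier transform of $\tilde\psi(x,\cdot)$ is supported in $\{\rho\eta\}$, and $\tilde\psi=\phi(x)e^{i\rho\eta\cdot y}$ by (A5). This contradicts Step 2 for the parameter $\tilde\ve$. \qed

\subsection{\emph{A priori} estimate}

Lemma \ref{rescaling} and Proposition \ref{liouville} give at once:

\begin{corollary}\label{apriori}
There is $C$ such that $\|\psi\|_\beta\le C\|\psi-T_1\psi\|_\beta$ for all $\psi\in X_\beta$.
\end{corollary}

\section{Linear theory - surjectivity}\label{sec:surj}

\subsection{The model operator}

\begin{proposition}\label{onto}
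There is $C$ such that, for every $\ve\in(0,\infty)$ and $h\in X_\alpha$, the equation $\phi-T_\ve\phi=h$ in $\R^n$ has a solution with $\|\phi\|_\alpha\le C\|h\|_\alpha$. If $h$ is real, $\phi$ can be taken real.
\end{proposition}

\begin{proof}
By scaling we may take $\ve=1$, and we drop this subscript. Let $d\nu=r^{-N}dx$ be the dilation invariant measure on $\R^N\setminus\{0\}$. For a function $\psi$ on $\R^n$ set
\[
[\psi](x)=\int_{\R^k}|\psi(x,y)|\,dy,\qquad\|\psi\|_Y=\int r^\beta[\psi]\,d\nu=\int_{\R^n}r^{-\alpha-2\gamma}|\psi|\,dz,
\]
and let $Y$ be the corresponding weighted $L^1$ space. We will show that $T$ is bounded on $Y$ and that
\begin{equation}\label{L1}
\|\psi\|_Y\le C\|\psi-T\psi\|_Y\qquad\text{for all }\psi\in Y.
\end{equation}
This suffices. Indeed, the dual of $Y$ is $X_{\alpha+2\gamma}$, and the transpose of $T$ is $f\mapsto VIf$. By \eqref{L1} and the Hahn--Banach theorem, $f-VIf=Vh$ has a solution with $\|f\|_{\alpha+2\gamma}\le C\|h\|_\alpha$. Then $\phi=h+If$ satisfies $V\phi=f$, and so $\phi-T\phi=h$. For real $h$ take the real part.

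\medskip

\textbf{Step 1:} (Smoothing) We have $[T\psi]\le CP[\psi]$, where $Pg=I(r^{-2\gamma}g)$ in $\R^N$. For $0<b<2m$, the kernel of $r^bPr^{-b}$ with respect to $\nu$ is
\[
c_N|x|^b\,|x-x'|^{-2m}\,|x'|^{2m-b}.
\]
If $1\le q<\frac N{2m}$, its $L^q(\nu)$ norm in either variable is finite, and it does not depend on the other variable. By (A6) with $q=1$ and $b=\beta$, $T$ is bounded on $Y$. Now fix an integer $\ell>\frac N{2\gamma}$ and take $1-\frac1q=\frac1\ell$. Using (A6) $\ell$ times we pass from $L^1(\nu)$ to bounded functions, that is,
\[
P^\ell g(x)\le C_b\int\big(|x'|/|x|\big)^bg(x')\,d\nu(x')\qquad\text{for }g\ge0.
\]
Let $0<\delta<\beta$. Use $b=\beta+\delta$ for the part of $g$ in $|x'|<|x|$, and $b=\beta-\delta$ for the rest. With $|x'|=r'=e^{-t'}$, this gives
\begin{equation}\label{smoothing}
r^\beta[T^\ell\psi](x)\le C_\delta\int e^{-\delta|t-t'|}(r')^\beta[\psi](x')\,d\nu(x').
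\end{equation}

\medskip

\textbf{Step 2:} (Localization in $t$) Let $w=e^{-\delta|t-t_0|}$, $t_0\in\R$. Since $|w(t)/w(t')-1|\le e^{\delta|t-t'|}-1$, the norm of $wTw^{-1}-T$ on $X_\beta$ is at most
\[
C\int_\R\mathcal K(t)e^{-\beta t}\big(e^{\delta|t|}-1\big)\,dt,
\]
which tends to zero with $\delta$. Apply Corollary \ref{apriori} to $w\Psi$, and fix $\delta$ so small that this error can be absorbed. We obtain, uniformly in $t_0$,
\begin{equation}\label{localized}
\|w\Psi\|_\beta\le C\|w(\Psi-T\Psi)\|_\beta\qquad\text{for all }\Psi\in X_\beta.
\end{equation}

\medskip

\textbf{Step 3:} (Proof of \eqref{L1}) Let $\psi\in Y$ and $g=\psi-T\psi$. For a function $a$ on $\R^k$ with $|a|\le1$, put $\Psi=(T^\ell\psi)*_ya$. By \eqref{smoothing}, $\Psi\in X_\beta$. Moreover $|\Psi-T\Psi|=|(T^\ell g)*_ya|\le[T^\ell g]$. So \eqref{localized}, \eqref{smoothing} and the triangle inequality in $t$ yield
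\[
e^{-\delta|t-t_0|}r^\beta|\Psi(x,y)|\le C\int e^{-\delta|t_0-t'|}(r')^\beta[g](x')\,d\nu(x')\qquad\text{a.e.}
\]
As $\Psi$ is continuous in $y$, this holds at $y=0$ for a.e.\ $x$. Take the supremum over a countable family of functions $a$ that is norming for $L^1(\R^k)$, and let $t_0\to t$ through rational values. The result is
\[
r^\beta[T^\ell\psi](x)\le C\int e^{-\delta|t-t'|}(r')^\beta[g](x')\,d\nu(x')\qquad\text{for a.e. }x.
\]
Integration with respect to $\nu$ gives $\|T^\ell\psi\|_Y\le C\|g\|_Y$. Since $\psi=T^\ell\psi+\sum_{j<\ell}T^jg$, this proves \eqref{L1}.
\end{proof}

\subsection{Uniform estimates}

For the operator $\mathcal T_\ve$ of Section \ref{sec:approx} we only need approximate solvability.

\begin{lemma}\label{uniform}
There is $C_1>0$ such that, for all small $\ve$ and every $h\in X$, some $\phi\in X$ satisfies
\[
\|\phi\|\le C_1\|h\|,\qquad\|\phi-\mathcal T_\ve\phi-h\|\le\tfrac14\|h\|.
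\]
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sub:charts}. By Proposition \ref{onto} and \eqref{close}, for $j\ge1$ there is $\phi_j$ with $\phi_j-S_j\phi_j=h\mathbf 1_{B_j}$ and $\|\phi_j\|_{(j)}\le C\|h\|$. Let $\phi_0=h$ and $\phi=\sum_{j\ge0}\chi_j^2\phi_j$. Then $\|\phi\|\le C\|h\|$ and $\phi-h=\sum_j\chi_j^2S_j\phi_j$. By Lemma \ref{comparison},
\[
\|\phi-\mathcal T_\ve\phi-h\|\le(C\delta+C_\delta\ve^\sigma)\|h\|.
\]
Choose first $\delta$ and then $\ve$ small.
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

Define $\mathcal N(u)=u-I(|u|^p)$. Since $\alpha p=\alpha+2\gamma$, Lemma \ref{potential} shows that $\mathcal N:X\to X$ is continuous. The derivative of $s\mapsto|s|^p$ is H\"older continuous on bounded sets, with exponent $p_0=\min\{1,p-1\}$, and $\|\bar u_\ve\|\le C$. Hence, if $u$ and $u+\phi$ lie in the closed ball of radius $\theta\le1$ around $\bar u_\ve$ in $X$, then
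\[
\big||u+\phi|^p-|u|^p-p\bar u_\ve^{p-1}\phi\big|\le C\theta^{p_0}\|\phi\|\,d^{-\alpha-2\gamma}.
\]
By Lemma \ref{potential},
\begin{equation}\label{nonlinear}
\|\mathcal N(u+\phi)-\mathcal N(u)-(\phi-\mathcal T_\ve\phi)\|\le C_2\theta^{p_0}\|\phi\|,
\end{equation}
with $C_2$ independent of $\ve$ and $\theta$. Fix $\theta\in(0,1)$ such that
\[
C_1C_2\theta^{p_0}\le\tfrac14,\qquad\theta<\min_iA_i^{\frac1{p-1}}.
\]
Then fix $\ve$ so small that Lemma \ref{uniform} applies and, by Lemma \ref{error}, $\|\mathcal N(\bar u_\ve)\|\le\theta/(2C_1)$.

Starting from $u^0=\bar u_\ve$, let $u^{l+1}=u^l+\phi^l$, where $\phi^l$ is given by Lemma \ref{uniform} for $h=-\mathcal N(u^l)$. We claim that
\[
\|u^l-\bar u_\ve\|\le(1-2^{-l})\theta,\qquad\|\mathcal N(u^l)\|\le2^{-l-1}\theta/C_1.
\]
This is true for $l=0$. If it is true for $l$, then $\|\phi^l\|\le2^{-l-1}\theta$, which gives the first bound for $l+1$. The second one follows from \eqref{nonlinear}:
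\[
\|\mathcal N(u^{l+1})\|\le\tfrac14\|\mathcal N(u^l)\|+C_2\theta^{p_0}\|\phi^l\|\le\tfrac12\|\mathcal N(u^l)\|.
\]
Thus $u^l$ converges in $X$ to a solution of $u=I(|u|^p)$ with $\|u-\bar u_\ve\|\le\theta$.

The function $u=I(|u|^p)$ is continuous outside $\Sigma$, and $0\le u\le Cd^{-\alpha}$. By Proposition \ref{profile},
\[
\liminf_{z\to\Sigma_i}d^\alpha u\ge A_i^{\frac1{p-1}}-\theta>0,\qquad i=1,\dots,K.
\]
In particular $u\not\equiv0$, and so $u>0$ everywhere. By (A4), $(-\Delta)^\gamma u=u^p$ in the sense of distributions in $\R^n$, and repeated use of the interior estimate shows that $u$ is smooth in $\R^n\setminus\Sigma$. Hence \eqref{equation} holds pointwise, and Theorem \ref{main} is proved. \qed

\section{Appendix: some known results}

\noindent\textbf{(A1) Kernels.} The formula $I=\frac1{\Gamma(\gamma)}\int_0^\infty e^{\lambda\Delta}\lambda^{\gamma-1}d\lambda$ shows that
\[
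I\big(f(x)e^{i\eta\cdot y}\big)=(G_\eta*f)(x)\,e^{i\eta\cdot y},\qquad\widehat{G_\eta}(\xi)=(|\xi|^2+|\eta|^2)^{-\gamma},
\]
where $0<G_\eta\le G_0=c_N|x|^{-2m}$. For $\eta\ne0$, $G_\eta$ is a superposition of heat kernels with a positive weight of finite mass. So it is integrable, radial and non-increasing. The same is true of the kernel $D_\eta$ defined by
\[
\widehat{D_\eta}(\xi)=(|\xi|^2+|\eta|^2)^\gamma-|\xi|^{2\gamma}=\frac\gamma{\Gamma(1-\gamma)}\int_0^\infty e^{-\lambda|\xi|^2}\big(1-e^{-\lambda|\eta|^2}\big)\frac{d\lambda}{\lambda^{1+\gamma}},
\]
and comparing Fourier transforms gives $G_\eta=G_0-G_0*D_\eta*G_\eta$. Finally, for all $\eta$,
\[
\widehat{G_\eta}(\xi)=\int\frac{d\pi_\eta(\lambda)}{|\xi|^2+\lambda},\qquad d\pi_\eta=\frac{\sin(\pi\gamma)}\pi(\lambda-|\eta|^2)^{-\gamma}\,\mathbf 1_{\{\lambda>|\eta|^2\}}\,d\lambda.
\]

\medskip

\noindent\textbf{(A2) Kelvin transform.} For $f\ge0$ on $\R^N$ let $f^*(x)=|x|^{-2m}f(x/|x|^2)$. Then $f^{**}=f$, and a change of variables gives $(If)^*=I(r^{-4\gamma}f^*)$.

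\medskip

\noindent\textbf{(A3) Radially non-increasing kernels.} The convolution of two non-negative, radial, non-increasing functions on $\R^N$ is radial and non-increasing in $r\in[0,\infty)$. If $G$ is such a function and is integrable, then $G*r^{-b}\le C_b\|G\|_{L^1}r^{-b}$ for $0\le b<N$. By the layer cake formula, both statements reduce to the case of indicator functions of balls.

\medskip

\noindent\textbf{(A4) Regularity.} Let $\|w\|_{L_\gamma}=\int_{\R^n}|w|(1+|z|)^{-n-2\gamma}dz$. If $\|I|f|\|_{L_\gamma}<\infty$, then $(-\Delta)^\gamma If=f$ in the sense of distributions, by Fubini's theorem. If $(-\Delta)^\gamma w=f$ in the sense of distributions in a ball $B$, and $B'$ is a smaller concentric ball, then for $a\ge0$ and $0<a'<a+2\gamma$,
\[
\|w\|_{C^{a'}(B')}\le C\big(\|f\|_{C^a(B)}+\|w\|_{L^\infty(B)}+\|w\|_{L_\gamma}\big),
\]
where $C^0$ is read as $L^\infty$. See \cite[Section 2]{Silvestre} and \cite[Section 2]{RS}.

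\medskip

\noindent\textbf{(A5) Fourier transform.} We use $\widehat g(\xi)=\int e^{-i\xi\cdot y}g(y)\,dy$. A bounded function whose Fourier transform is supported in a single point $\eta$ is a multiple of $e^{i\eta\cdot y}$. If $F\in C^1(\R)$ and $|F|+(1+|\xi|)|F'|\le C(1+|\xi|)^{-2\gamma}$, then $F$ is the Fourier transform of an integrable function. This follows by applying the inequality $\|g\|_{L^1}^2\le C\|\widehat g\|_{L^2}\|\widehat g\,'\|_{L^2}$ to the pieces of a smooth dyadic decomposition of $F$.

\medskip

\noindent\textbf{(A6) Young's inequality} \cite[Theorem 0.3.1]{Sogge}. Let $q\ge1$. Suppose that the kernel of an integral operator has $L^q$ norm at most $C$ in each variable, uniformly in the other one. Then the operator maps $L^a$ to $L^{a'}$ with norm at most $C$, whenever $1\le a\le a'\le\infty$ and $\frac1a-\frac1{a'}=1-\frac1q$.

\end{document}
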